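\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\RL}{{\mathbb R}}
\newcommand{\IND}{{\mathbb I}}
\newcommand{\state}{{\sf X}}
\newcommand{\hid}{{\sf J}}
\newcommand{\Prob}{{\sf P}}
\newcommand{\Expect}{{\sf E}}
\newcommand{\clA}{{\cal A}}
\newcommand{\clD}{{\cal D}}
\newcommand{\bfPhi}{\boldsymbol{\Phi}}
\newcommand{\bfI}{\boldsymbol{I}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eqdist}{\stackrel{\rm dist}{=}}
\newcommand{\assume}[2]{\[\left.\mbox{\parbox{.75\hsize}{\raggedright #2}}\right\}\tag*{\bf (#1)}\]}
\renewcommand{\labelenumi}{{\upshape(\roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Representing a Diffusion Exactly\\ as a Hidden Markov Model}
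\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kontoyiannis and Meyn showed that a diffusion satisfying the Donsker-Varadhan drift condition can be approximated by a finite-state hidden Markov model. With countably many hidden states, both the approximation error and the drift condition can be removed. For an irreducible diffusion with a continuous transition density, we prove that three properties are equivalent:
\begin{itemize}
\item[(i)] Every open set can be reached in arbitrarily short time;
\item[(ii)] For each $\Delta>0$, a single continuous-time hidden Markov model with countably many states has exactly the joint law of the diffusion, along every sequence of times spaced at least $\Delta$ apart;
\item[(iii)] For each $\Delta>0$, the transition semigroup is intertwined with that of a countable-state chain, and factors through it after time $\Delta$.
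\end{itemize}
They hold for elliptic diffusions and for Langevin dynamics. The hidden chain can be taken ergodic whenever the diffusion is, and geometrically ergodic under the Donsker-Varadhan condition. Truncating it gives finite-state approximations to the law of an entire sampled trajectory.
\end{abstract}

\section{Introduction}

Let $\bfPhi=\{\Phi(t):t\ge0\}$ be the diffusion on an open, connected set $\state\subset\RL^d$ defined by
\begin{equation}
d\Phi(t)=u(\Phi(t))\,dt+M(\Phi(t))\,dB(t),
\label{e:SDE}
\end{equation}
where $B$ is a standard Brownian motion and the coefficients are locally Lipschitz. We write $\{P^t\}$ for its transition semigroup and $\clD$ for its extended generator. A kernel $P$ maps a function $f$ to $Pf$ and a measure $\nu$ to $\nu P$. Two assumptions are always in force:
\assume{A1}{From every initial state, the solution of \eqref{e:SDE} remains in $\state$ for all time.}
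\assume{A2}{$P^t(x,dy)=p(t,x,y)\,dy$, where $p$ is continuous on $(0,\infty)\times\state\times\state$.}

Kontoyiannis and Meyn \cite{KM} proved that such a process, if irreducible, satisfies the Donsker-Varadhan drift condition precisely when its semigroup can be approximated in a weighted norm by that of a finite-state hidden Markov model (HMM). Behind their theorem lies a basic question: what is lost when a diffusion is replaced by a model with a discrete hidden state? We show that, for an observer whose sampling rate is bounded, nothing need be lost at all.

\subsection{Reachability and exact representations}

By a \emph{chain} we mean a non-explosive continuous-time Markov chain $\bfI=\{I(t)\}$ on a countable set $\hid$, with a finite jump rate at each state. Its semigroup is denoted $\{Q^t\}$. An \emph{HMM} consists of a chain and of probability measures $\gamma_i=\Gamma(i,\cdot)$ on $\state$, $i\in\hid$. Given $\bfI$, the observations $\Upsilon(t)$ at distinct times are independent, and $\Upsilon(t)$ has law $\gamma_{I(t)}$.

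The HMM is called \emph{exact at resolution $\Delta$} if there is a probability kernel $S$ from $\state$ to $\hid$ with the following property. For every $x$, if $\Phi(0)=x$ and $I(0)\sim S(x,\cdot)$, then
\begin{equation}
\bigl(\Upsilon(t_1),\dots,\Upsilon(t_n)\bigr)\eqdist\bigl(\Phi(t_1),\dots,\Phi(t_n)\bigr)
\label{e:exact}
\end{equation}
for all $n$ and all times with $t_k-t_{k-1}\ge\Delta$, where $t_0=0$. The model may depend on $\Delta$, but not on the sampling times.

For a fixed grid of times and a hidden chain in discrete time, such a representation is elementary: one writes the density as a countable sum of products, as in Nummelin's splitting \cite{Num}. A chain in continuous time is much more constrained. It cannot measure a deterministic delay, and it may remain in any state for arbitrarily long, so its clock is always somewhat wrong.

Accordingly, the general results that we know of are approximations. These include \cite{KM}, the Markov chain schemes of \cite{KD,ALV}, and, in discrete time, the divergence-rate approximations of \cite{FGS}. Exact links between diffusions and chains have been found for models with special algebraic structure. The Wright-Fisher transition function is a mixture driven by a death process \cite{EG}. Miclo and Patie \cite{MP1,MP2} related the squared Bessel and Laguerre diffusions to birth-and-death chains through intertwinings, in the sense of \cite{RP}, that run in both directions; see \cite{MP3} for the Ornstein-Uhlenbeck process. Finitely many moments of a polynomial process are matched in \cite{FLP}. Our main result needs no such structure, and it matches whole joint laws.

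The following irreducibility condition is used only for necessity:
\assume{A3}{For each $x\in\state$ and each nonempty open $O\subset\state$, there is some $t>0$ with $P^t(x,O)>0$.}

\begin{theorem}
\label{t:main}
{\sc [Instant reachability $\Leftrightarrow$ Exact HMM]}
Under {\em (A1)--(A3)}, each of the following implies the other two:
\begin{enumerate}
\item {\sc Instant reachability:} $P^t(x,O)>0$ for all $t>0$, $x\in\state$, and nonempty open $O\subset\state$.
\item {\sc HMM representation:} For every $\Delta>0$ there is an HMM that is exact at resolution $\Delta$.
\item {\sc Semigroup factorization:} For every $\Delta>0$ there are a chain and probability kernels $S$ from $\state$ to $\hid$ and $\Lambda$ from $\hid$ to $\state$, such that
\begin{equation}
Q^t\Lambda=\Lambda P^t,\qquad P^{t+\Delta}=SQ^t\Lambda,\qquad t\ge0.
\label{e:factor}
\end{equation}
\end{enumerate}
When they hold, a single irreducible chain and kernel $S$ serve for both {\em (ii)} and {\em (iii)}.
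\end{theorem}

\begin{proof}
That (i) implies (ii), (iii) and the last assertion is Proposition~\ref{t:exact}.

Conversely, fix $x$, $O$ and $t>0$. Choose $t'$ with $P^{t'}(x,O)>0$, and take $\Delta<\min(t,t')$. Either (ii) or (iii) gives $P^r=SQ^{r-\Delta}\Lambda$ for $r\ge\Delta$, where $\Lambda=Q^\Delta\Gamma$ in case (ii). Each entry $Q^r(i,j)$ is positive for all $r>0$ or for none \cite[Theorem~3.2.1]{Nor}. Hence $P^t(x,O)>0$.
\end{proof}

By the support theorem \cite{SV}, condition (i) holds for elliptic diffusions. It also holds for the Langevin equation $dX=Y\,dt$, $dY=-(\nabla U(X)+Y)\,dt+\sqrt2\,dB$, with $U$ smooth and bounded below. To our knowledge, (ii) is new even for Brownian motion. On the other hand, the hypoelliptic diffusion $dX=\tanh(Y)\,dt$, $dY=dB$ satisfies (A1)--(A3) but not (i). Since $X$ has bounded speed, the argument above shows that it has no exact HMM at any resolution.

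\subsection{Ergodicity and finite-state models}

If $\bfPhi$ has a steady state, one wants the hidden chain to have one too. Consider the drift condition
\begin{equation}
\clD v\le-cv+b,
\label{e:drift}
\end{equation}
where $b,c>0$ and $v\colon\state\to[1,\infty)$ is continuous with compact sublevel sets. It is implied by the Donsker-Varadhan condition (DV3) in the form used in \cite{KM}; see \cite[Proposition~2.1]{KM}.

\begin{theorem}
\label{t:ergodic}
{\sc [Ergodic diffusion $\Rightarrow$ Ergodic hidden chain]}
Suppose that condition {\em (i)} of Theorem~\ref{t:main} holds. For each $\Delta>0$, the model in that theorem can be chosen so that:
\begin{enumerate}
\item If $\bfPhi$ has an invariant probability measure $\pi$, then $\bfI$ is positive recurrent. With $\Phi(0)\sim\pi$ and $\bfI$ started from its invariant law $\varpi$, the identity \eqref{e:exact} holds for all times spaced at least $\Delta$ apart.
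\item If \eqref{e:drift} holds, then $\bar v=\Lambda v$ is finite and $\bfI$ is $\bar v$-uniformly ergodic: there are $C,\beta>0$ with $|Q^tf-\varpi(f)|\le Ce^{-\beta t}\bar v$ for all $t\ge0$ and $|f|\le\bar v$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{s:erg}. For small $\Delta$ the stationary model really is a spatial discretization. Indeed, if $\Upsilon'$ is a second, conditionally independent sample from $\gamma_{I(0)}$, then comparing both samples with $\Upsilon(\Delta)$ gives
\[
\Expect\bigl[|\Upsilon(0)-\Upsilon'|\wedge1\bigr]\le2\,\Expect_\pi\bigl[|\Phi(\Delta)-\Phi(0)|\wedge1\bigr].
\]

Finite-state approximations are now obtained by truncating one exact model. They need no drift condition, and they concern whole trajectories over an infinite horizon.

\begin{corollary}
\label{t:finite}
In the setting of Theorem~\ref{t:ergodic}~{\em (i)}, for each $\Delta,\varepsilon>0$ there is a stationary finite-state HMM with the following property. For every infinite sequence of times $\{t_n\}$ spaced at least $\Delta$ apart, its observations can be coupled with the stationary diffusion so that
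\[
\sup_n\Prob\{\Upsilon(t_n)\ne\Phi(t_n)\}\le\varepsilon.
\]
\end{corollary}

\subsection{Limits of the representation}

Neither the positive resolution nor the infinite state space can be avoided in Theorem~\ref{t:ergodic}. Moreover, a reversible diffusion has only non-reversible exact models.

\begin{proposition}
\label{t:sharp}
Let $\bfPhi$ be stationary, and suppose that a stationary HMM has the same two-time distributions as $\bfPhi$ at all lags $t\ge\Delta$. Then the distributions differ at some lag in $(0,\Delta)$. If $\bfPhi$ is reversible, then $\bfI$ is not reversible and its jump rates are unbounded.
\end{proposition}

\begin{proof}
For bounded continuous $f$, the functions $\pi(f\,P^tf)$ and $\varpi(\Gamma f\,Q^t\Gamma f)$ agree for $t\ge\Delta$. Suppose they agree for all $t>0$ and all such $f$. Letting $t\downarrow0$ and using $\pi=\varpi\Gamma$, we find that $f$ has zero variance under $\gamma_i$ whenever $\varpi(i)>0$. These $\gamma_i$ are then point masses, so $\pi$ has an atom, contrary to (A2). This proves the first claim. If $\bfPhi$ is reversible and $\bfI$ is reversible or has bounded rates, both functions are real-analytic on $(0,\infty)$, and the same contradiction results.
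\end{proof}

\subsection{Extensions}

The stochastic differential equation plays no part in the proofs of Theorems~\ref{t:main} and~\ref{t:ergodic}. They apply equally to a non-explosive Markov process with c\`adl\`ag paths on a locally compact separable metric space, having a continuous density with respect to a Radon measure of full support.

There is also a consequence for filtering. Suppose that noisy measurements are made at the times $t_n$, and that the $n$th has likelihood $f_n(\Phi(t_n))$. By \eqref{e:exact}, the usual forward recursion
\[
\alpha_0=S(x,\cdot),\qquad \alpha_n(j)=\sum_i\alpha_{n-1}(i)\,Q^{t_n-t_{n-1}}(i,j)\,\gamma_j(f_n),
\]
gives the exact likelihood $\sum_j\alpha_n(j)$. Every predictive distribution is a mixture of the fixed family $\{\gamma_j\}$, whatever the measurement model. This may be compared with the computable filters of \cite{CG,PR}, where finite mixtures are obtained for special signals and conjugate measurements.

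Our results are existence theorems, and give no useful bound on the jump rates or on the size of the truncations. We leave open whether $\bfI$ can be made to satisfy (DV3) when $\bfPhi$ does, and whether the reverse intertwining $P^tS=SQ^t$ of \cite{MP2} can be added to \eqref{e:factor}.

\medskip

Section~\ref{s:fore} describes what a hidden state must predict, and shows how the error of a random clock can be given a sign. Section~\ref{s:chain} assembles the hidden chain. Three proofs are deferred to the Appendix.

\section{Forecasts and Ladders}
\label{s:fore}

From now on condition (i) of Theorem~\ref{t:main} is assumed. Several time intervals must be fitted inside $[0,\Delta]$, so we rescale time to make
\[
\Delta=60.
\]
The letters $c,C$ denote positive finite constants that may change from line to line. We write $k=O(H)$ if $-CH\le k\le CH$. We also fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$.

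The basic mechanism is as follows. Suppose that a curve of measures satisfies $\nu_u\clD\ge\partial_u\nu_u+H$ and $\partial_u^2\nu_u=O(H)$, for some measure $H$. Then for large $q$,
\[
\nu_u\clD=q(\nu_{u+1/q}-\nu_u)+\rho_u,\qquad\rho_u\ge0.
\]
This is the equation of a state that jumps at rate $q$, either one step along the curve or to the remainder $\rho_u$. Since the remainder is positive, it can be represented by further states in its turn, and so no error is ever made.

Two classical ideas are used here. One is Erlang's replacement of a delay by exponential stages. The other is the construction of hidden states from an invariant cone, due to Heller \cite{Hel} and used for phase-type laws by O'Cinneide \cite{OC}. The work lies in finding a class of remainders that reproduces itself, while keeping the observations conditionally independent and the chain non-explosive.

\subsection{Densities and positivity}

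\begin{lemma}
\label{t:pos}
There is a Borel set $\state_+$ such that $P^t(x,\state_+)=1$ and $p(t,x,y)>0$ for all $t>0$, $x\in\state$ and $y\in\state_+$.
\end{lemma}

\begin{proof}
Let $U_n$ be the open set of those $y$ for which $p(s,z,y)>0$ for some $z$ and some $s<1/n$, and put $\state_+=\bigcap_nU_n$. Since $P^s(z,U_n)=1$ for all $z$ and $s<1/n$, the first claim follows from the semigroup property. If $y\in\state_+$, then $p(s,\cdot,\cdot)\ge c$ on some nonempty open set $O\times O'$ with $y\in O'$ and $s<t$. Thus $p(t,x,\cdot)\ge cP^{t-s}(x,O)>0$ almost everywhere on $O'$, and by continuity at $y$.
\end{proof}

Let $\psi$ be Lebesgue measure restricted to $\state_+$. A positive measure is \emph{tame} if it has a bounded density and its support is a compact subset of $\state_+$. Every finite measure $m\ll\psi$ has tame minorants with mass arbitrarily close to its own.

We use finite measures $H$ on two-sided continuous paths $\omega\colon\RL\to\state$. The laws of $\omega(s)$ and of $(\omega(t),\omega(s))$ are denoted $H_s$ and $H_{t,s}$, and $\theta_uH$ is the law of $\omega(\cdot+u)$. We say that $H$ is \emph{free after $\sigma$} if, given its past, the path evolves according to $\{P^t\}$ from time $\sigma$ on. An inequality holds \emph{after time $a$} if it holds on the $\sigma$-field generated by $\{\omega(t):t\ge a\}$. Finally, $\Prob_{r,m}$ is the law of the diffusion started at time $r$ from the measure or point $m$, and held constant before then.

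\subsection{Forecasts}

A hidden state will be described by the joint law it assigns to an observation at time $t$ and the position at a later time $s$. For a signed measure $\ell$ on $\state\times\state$, let $\ell P^r$ be the result of applying $P^r$ to the second coordinate.

A \emph{forecast with horizon} $\sigma\le\Delta$ is a family $k=\{k_{t,s}:t\ge0,\ s\ge t\vee\sigma\}$ of signed measures on $\state\times\state$, bounded in total variation, such that:
\begin{itemize}
\item[(F1)] $k_{t,s+r}=k_{t,s}P^r$ for $r\ge0$;
\item[(F2)] the second marginal $k_s$ of $k_{t,s}$ does not depend on $t$, and the first is absolutely continuous with respect to $\psi$;
\item[(F3)] $k_{t,t}$ is carried by the diagonal for $t\ge\sigma$.
\end{itemize}
Beyond its horizon, a forecast is thus given by the two-time distributions of the diffusion. Before it, the measures for different $t$ need not come from any one process. This freedom is essential.

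With the norm $\|k\|=\sup_{t,s}\|k_{t,s}\|_{\rm TV}$, the forecasts with a given horizon form a Banach space. The \emph{mass} $|k|=k_s(\state)$ does not depend on $s$, and equals $\|k\|$ if $k\ge0$. Horizons may always be increased. Inequalities are understood at a common horizon less than $\Delta$, which we specify when it matters.

The shift $(\theta_uk)_{t,s}=k_{t+u,s+u}$ is a contraction, and it reduces the horizon to $(\sigma-u)^+$. We call $k$ \emph{smooth} if $u\mapsto\theta_uk$ is $C^\infty$ in norm on $[0,\infty)$, and then write $\clA k$ for the derivative at zero. Note that $\clA k$ is smooth and $|\clA k|=0$.

\begin{lemma}
\label{t:minor}
Let $\rho\ge0$ be a smooth forecast, $(t,s)$ one of its indices, and $h>0$. There is a measure $\ell\ge0$ of mass at least $|\rho|-h\|\clA\rho\|$ such that $\ell\le\rho_{t+r,s+r}$ for all $r\in[0,h]$.
\end{lemma}

\begin{proof}
Take the positive part of $\rho_{t,s}-\int_0^h(\clA\rho)^-_{t+r,s+r}\,dr$.
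\end{proof}

Forecasts will be built by splicing. Let $H$ be free after $\sigma$, let $\gamma_t\ll\psi$ be probability measures, and let $\zeta$ be a smooth $[0,1]$-valued function equal to $1$ on $[\sigma,\infty)$. If $H_t\ll\psi$ wherever $\zeta(t)>0$, then
\begin{equation}
\langle\gamma,\zeta,H\rangle_{t,s}:=(1-\zeta(t))\,\gamma_t\otimes H_s+\zeta(t)\,H_{t,s}
\label{e:splice}
\end{equation}
is a forecast with horizon $\sigma$. Its early observations are independent of the future. Its shift is $\langle\gamma_{\cdot+u},\zeta(\cdot+u),\theta_uH\rangle$, so it is smooth if $t\mapsto\gamma_t$ and $u\mapsto\theta_uH$ are smooth in total variation.

\subsection{The reserve}

All discretization errors will be absorbed by one fixed forecast. It is made from versions of the diffusion that are repeatedly pinned to a compact set, up to a time close to $\xi$. They are constructed in Appendix~\ref{a:pinned}.

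\begin{proposition}
\label{t:pinned}
Fix a compact set $K\subset\state_+$ of positive volume, and define the positive continuous function
\[
g(z)=\min\{p(r,z,z'):1\le r\le4,\ z'\in K\},\qquad z\in\state.
\]
There exist $\lambda\ge0$, a probability measure $\gamma^*\ll\psi$, and nonzero finite path measures $G^\xi$, $\xi\in\RL$, free after $\xi+2$ and with $G_t^\xi\ll\psi$ for all $t$, such that:
\begin{enumerate}
\item $G^\xi$ is decreasing in $\xi$, and $\theta_uG^{\xi+u}=e^{-\lambda u}G^\xi$.
\item Every tame measure is $O(\gamma^*)$. Uniformly over $\xi\le60$, $0\le t\le\xi-7$ and $s\ge\xi+2$,
\[
c\,\gamma^*\otimes G^\xi_s\le G^\xi_{t,s}\le C\,\gamma^*\otimes G^\xi_s.
\]
\item Uniformly over $z\in\state$, $r\ge0$ and $\xi\ge r+1$, we have $g(z)G^\xi\le C\,\Prob_{r,z}$ after time $r+3$.
\item If $m,m'$ are tame and $h>0$, then $m\otimes m'\le C\,G^\xi_{t,s}$, uniformly over $\xi\in[30,31]$, $s\in[34,60]$ and $0\le t\le s-h$.
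\end{enumerate}
\end{proposition}

The \emph{reserve} is the path measure
\[
H^*=\int\chi'(\xi-30)\,G^\xi\,d\xi,
\]
which we also regard as a forecast with horizon $33$. By (i), $\theta_uH^*=e^{-\lambda u}\int\chi'(\xi+u-30)G^\xi\,d\xi$. This is smooth in $u$, and since $G^\xi$ is decreasing it dominates $e^{-\lambda u}H^*$. Together with (ii), this gives
\begin{equation}
\clA H^*\ge-\lambda H^*,\qquad
c\,\gamma^*\otimes H^*_s\le H^*_{t,s}\le C\,\gamma^*\otimes H^*_s\quad(t\le23,\ s\ge33).
\label{e:reserve}
\end{equation}
Taking second marginals in (iv) shows that every tame measure is $O(H_s^*)$, uniformly over $s\in[34,60]$.

A \emph{target} is a smooth forecast $\rho$ with horizon $\sigma\in[33,\Delta)$ such that $\rho\ge cH^*$ at that horizon, for some $c>0$. These are the remainders that we shall be able to decompose.

\subsection{Ladders}

An \emph{emission curve} is a finite convex combination $\gamma_t=\sum_na_n(t)m_n$, where the weights are smooth and eventually constant, and each $m_n$ is $\gamma^*$ or a tame probability measure. It is $O(\gamma^*)$ uniformly in $t$, as is each of its derivatives.

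A \emph{track} of length $\eta$ is a $C^2$ family $\{k^u:0\le u\le\eta\}$ of smooth, nonzero, nonnegative forecasts, with a common horizon in $[33,\Delta)$, such that:
\begin{itemize}
\item[(T1)] $\clA k^u\ge\partial_uk^u$;
\item[(T2)] $\partial_u^nk^u=O(H^*)$ for $n=0,1,2$, uniformly in $u$;
\item[(T3)] $k^u_{0,s}=\gamma_u\otimes k^u_s$, for an emission curve with $\gamma_u\ge c\gamma^*$ on $[0,\eta]$.
\end{itemize}
The next result turns a track into finitely many hidden states.

\begin{proposition}
\label{t:ladder}
Given a track, $\varepsilon>0$ and a sufficiently large integer $N$, put $q=N/\eta$. There are smooth forecasts $e_0,\dots,e_N$ such that each $(e_n)_{0,\Delta}$ is a product measure,
\[
k^{n/q}\le e_n\le k^{n/q}+\varepsilon H^*,
\]
and, with $e_{N+1}=0$, each of
\begin{equation}
\rho_n:=\clA e_n+q(e_n-e_{n+1}),\qquad0\le n\le N,
\label{e:ladder}
\end{equation}
is a target. Moreover, $\rho_N\ge\frac q2e_N$. The assertions about $\rho_N$ hold at any horizon $\sigma\ge33$ at which $k^\eta$ is smooth and nonnegative and $\clA k^\eta=O(H^*)$.
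\end{proposition}

\begin{proof}
Let $E^u=\langle\gamma_u,\chi,H^*\rangle$, where the first argument is constant in $t$. By \eqref{e:reserve} and (T3), at horizon $33$ and uniformly in $u$,
\[
cH^*\le E^u\le CH^*,\qquad\partial_uE^u=O(H^*),\qquad\partial_u^2E^u=O(H^*),
\]
and also
\[
(\clA E^u)_{t,s}=\chi'(t)\bigl(H^*_{t,s}-\gamma_u\otimes H_s^*\bigr)+\langle\gamma_u,\chi,\clA H^*\rangle_{t,s}\ge-CH^*_{t,s}.
\]
Hence $\clA E^u-\partial_uE^u+\kappa E^u\ge H^*$ for a large constant $\kappa$. Put
\[
\tilde k^u=k^u+\varepsilon'e^{-\kappa u}E^u,\qquad e_n=\tilde k^{n/q},
\]
where $\varepsilon'>0$ is so small that $\varepsilon'E^u\le\varepsilon H^*$. Since $\chi(0)=0$, we have $\tilde k^u_{0,s}=\gamma_u\otimes\tilde k^u_s$. By (T1) and (T2),
\[
\clA\tilde k^u-\partial_u\tilde k^u\ge\varepsilon'e^{-\kappa\eta}H^*,\qquad\partial_u^2\tilde k^u=O(H^*).
\]
Taylor's formula now gives $\rho_n\ge(\varepsilon'e^{-\kappa\eta}-C/q)H^*$ for $n<N$, so these are targets when $N$ is large. Finally, $e_N=\tilde k^\eta$ does not depend on $N$, and it satisfies $e_N\ge cH^*$ and $\clA e_N\ge-CH^*$. Thus $\clA e_N\ge-\frac q2e_N$ for large $N$.
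\end{proof}

We call $(e_0,\dots,e_N)$ a \emph{ladder}, its members \emph{rungs}, $e_0$ its \emph{foot}, and $\rho_N$ its \emph{top target}. We always take $N\ge100$ and $\varepsilon|H^*|\le|k^\eta|/4$. Since $|k^u|$ is nonincreasing by (T1), this ensures that
\begin{equation}
|e_0|\le\tfrac54|k^0|,\qquad|e_N|\le\tfrac54|k^\eta|.
\label{e:mass}
\end{equation}

\section{The Hidden Chain}
\label{s:chain}

The construction has four steps:
\begin{enumerate}
\item We show that a fixed fraction of any target can be placed at the feet of finitely many ladders (Proposition~\ref{t:ordinary}).
\item We provide ladders that lead back to one fixed target (Proposition~\ref{t:return}). These are needed only for irreducibility and ergodicity.
\item We apply both results recursively to all the remainders, obtaining a chain that represents $\bfPhi$ exactly (Proposition~\ref{t:exact}).
\item We bound from below the probability of a return, and deduce Theorem~\ref{t:ergodic}.
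\end{enumerate}

\subsection{Decomposing a target}

The first lemma makes early observations independent of the future, at the price of a constant factor.

\begin{lemma}
\label{t:decouple}
Let $\rho$ be a target with horizon $\sigma\le s_*<\sigma'<\Delta$. Let $A_1,\dots,A_L$ be disjoint Borel sets with $w_j:=\rho_{s_*}(A_j)>0$. Suppose that for some $h>0$ the measures $F_j$ satisfy
\[
0\le F_j\le P^{\sigma'-s}(z,\cdot),\qquad z\in A_j,\quad s_*\le s\le s_*+h.
\]
Then there are emission curves $\gamma^j$, made of tame measures only, such that
\[
\sum_jw_j\,\gamma^j_t\otimes F_j\le2\rho_{t,\sigma'},\qquad0\le t\le s_*.
\]
\end{lemma}

\begin{proof}
Decrease $h$ so that $h\|\clA\rho\|<\frac12\min_jw_j$ and $s_*+h<\sigma'$. Choose finitely many points $t_n\in[0,s_*]$ and a smooth partition of unity $\{a_n\}$ such that, on $[0,s_*]$, the function $a_n$ vanishes outside $[t_n,t_n+h]$.

Let $\ell_n$ be given by Lemma~\ref{t:minor} at $(t_n,s_*)$. Then $\ell_n(\state\times A_j)>w_j/2$. By (F2), there are tame probability measures $m_{j,n}$ with $w_jm_{j,n}\le2\ell_n(\cdot\times A_j)$. For $t\in[t_n,t_n+h]$, put $s=s_*+t-t_n$. Since $\ell_n\le\rho_{t,s}$,
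\[
\sum_jw_j\,m_{j,n}\otimes F_j\le2\sum_j\int_{A_j}\rho_{t,s}(\cdot,dz)\otimes P^{\sigma'-s}(z,\cdot)\le2\rho_{t,\sigma'}.
\]
Take $\gamma^j_t=\sum_na_n(t)m_{j,n}$.
\end{proof}

\begin{proposition}
\label{t:ordinary}
For every target $\rho$ there are $\sigma'\in(55,60)$ and finitely many smooth forecasts $k^{(j)}\ge0$, with horizon $\sigma'$, such that
\[
\sum_jk^{(j)}\le\tfrac12\rho,\qquad\sum_j|k^{(j)}|\ge\tfrac1{20}|\rho|.
\]
Each family $\{\theta_uk^{(j)}:0\le u\le20\}$ is a track, and its bounds {\em (T2)} hold at horizon $\sigma'-u$.
\end{proposition}

\begin{proof}
We may assume that $|\rho|=1$ and that the horizon $\sigma$ is at least $55$. Fix $a,D,\sigma'$ with $\sigma<a<a+D<\sigma'<60$.

\smallskip
\noindent\emph{Construction.}
By Lemma~\ref{t:minor}, for small $h>0$ there is a tame measure $m$ of mass at least $3/4$ such that $m\le\rho_r$ for all $r\in[a,a+3h]$. Choose a compact $K'\subset\state_+$ with $mP^D(K')\ge1/2$.

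The density $p$ is positive and uniformly continuous on $[D/2,2D]\times\operatorname{supp}m\times K'$. We can therefore decrease $h$, so that $6h<D$ and $a+h+D<\sigma'$, and partition $\operatorname{supp}m$ into finitely many Borel sets $A_j$, in such a way that
\begin{equation}
p(D,z_0,z')\le2p(D+r,z,z'),\qquad z_0,z\in A_j,\quad z'\in K',\quad|r|\le3h.
\label{e:harnack}
\end{equation}
Let $m_j$ be the restriction of $m$ to $A_j$, and discard the indices for which it vanishes. With $\alpha$ a smooth probability density supported in $[a,a+h]$, define
\[
J^{j,r}=\Prob_{r,m_j}\{\,\cdot\;;\ \omega(r+D)\in K'\},\qquad H^j=\int\alpha(r)J^{j,r}\,dr.
\]
Each $H^j$ is nonzero and free after $\sigma'$, and their total mass is at least $1/2$. The shift $\theta_uH^j=\int\alpha(r+u)J^{j,r}\,dr$ is smooth in $u$.

\smallskip
\noindent\emph{Domination by $\rho$.}
Since $m\le\rho_r$ on the support of $\alpha$, and $a>\sigma$, we have $\sum_jH^j_{t,s}\le\rho_{t,s}$ for $t\ge a+h$. By \eqref{e:harnack},
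\[
H^j_{\sigma'}\le2\,m(A_j)\,P^{\sigma'-s}(z,\cdot),\qquad z\in A_j,\quad s\in[a,a+3h].
\]
Apply Lemma~\ref{t:decouple} with $s_*=a+2h$ and $F_j=H^j_{\sigma'}/(2m(A_j))$. Since $m(A_j)\le w_j$, the resulting curves satisfy
\[
\sum_j\gamma^j_t\otimes H^j_{\sigma'}\le4\rho_{t,\sigma'},\qquad t\le a+2h.
\]

Now replace $\gamma^j_t$ by $(1-\beta(t))\gamma^j_t+\beta(t)\gamma^*$, where $\beta(t)=\varepsilon\chi(21-t)$. As $m$ is tame, $H^j_{\sigma'}=O(H^*_{\sigma'})$. So by \eqref{e:reserve}, and because $\rho$ is a target, $\gamma^*\otimes H^j_{\sigma'}=O(\rho_{t,\sigma'})$ uniformly over $t\le21$. For small $\varepsilon$, the last display therefore remains true with $5$ in place of $4$. Setting $\zeta(t)=\chi((t-a-h)/h)$ and
\[
k^{(j)}=\tfrac1{10}\langle\gamma^j,\zeta,H^j\rangle,
\]
we obtain both inequalities in the statement.

\smallskip
\noindent\emph{The track conditions.}
Condition (T1) holds with equality. Condition (T3) holds because $\zeta=0$ and $\beta=\varepsilon$ on $[0,20]$.

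For (T2), note that $\theta_uH^j$ and its first two derivatives are $O(\bar H^u)$, where
\[
\bar H^u=\int_{a-u}^{a+h-u}J^{j,r}\,dr.
\]
Here $r\in[35,60]$, so $m_j=O(H^*_r)$ uniformly. As $H^*$ is free after $33$, it follows that $\bar H^u=O(H^*)$ after time $a+h-u$. Let $s\ge t\vee(\sigma'-u)$. Differentiating the shift of \eqref{e:splice} produces three kinds of terms, bounded by constant multiples of the following.
\begin{itemize}
\item $\bar H^u_{t,s}$, with $t\ge a+h-u$. This has just been shown to be $O(H^*_{t,s})$.
\item $\gamma^*\otimes\bar H^u_s$, with $t\le21$. This is $O(H^*_{t,s})$ by \eqref{e:reserve}.
\item $m'\otimes\bar H^u_s$, with $t\le a+2h-u$ and $m'$ one of finitely many tame measures. The measure $J^{j,r}_{r+D}$ is tame and does not depend on $r$, and $r+D-t\ge D/2$. So $m'\otimes J^{j,r}_{r+D}=O(H^*_{t,r+D})$ by Proposition~\ref{t:pinned}~(iv). Apply $P^{s-r-D}$ and integrate over $r$.
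\end{itemize}
All three bounds are uniform in $u$, $t$ and $s$.
\end{proof}

The ladders built from these tracks are called \emph{ordinary}. By the last assertions of Propositions~\ref{t:ladder} and~\ref{t:ordinary}, the top target of an ordinary ladder has horizon at most $40$. This leaves enough room to steer a definite part of it to the \emph{root}
\[
E^*:=\langle\gamma^*,\chi,H^*\rangle,
\]
which is a target by \eqref{e:reserve}. The proof of the next result is in Appendix~\ref{a:return}.

\begin{proposition}
\label{t:return}
There is a constant $c_1>0$ such that, for every target $\rho$ with horizon at most $40$, there is a track of length $44$ with
\[
k^0\le\tfrac14\rho,\qquad k^{44}=c_1\,\rho_{40}(g)\,E^*.
\]
\end{proposition}

The corresponding ladders are called \emph{return ladders}.

Any target $\rho$ can now be \emph{exhausted}, as follows. Apply Propositions~\ref{t:ordinary} and~\ref{t:ladder}, with $\varepsilon$ so small that the feet sum to at most $\frac34\rho$. What remains is smooth and at least $\frac14\rho$, so it is again a target, and its mass is at most $\frac{19}{20}|\rho|$. Repeating, we express $\rho$ as a countable sum of feet of ordinary ladders. The horizons may increase to $\Delta$, so this identity is understood at horizon $\Delta$, where the series converges in norm.

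\subsection{The exact representation}

We first find targets that account for every initial condition.

\begin{lemma}
\label{t:seeds}
There are countably many targets $\rho^{(l)}$ and continuous functions $c_l\ge0$ such that $P^\Delta(x,\cdot)=\sum_lc_l(x)\rho^{(l)}_\Delta$ for all $x\in\state$.
\end{lemma}

\begin{proof}
For $0<r<1$ we can write
\[
p(r,x,z)=\sum_lc_l(x)\alpha_l(r)f_l(z),
\]
where all factors are nonzero, nonnegative, smooth and compactly supported. Indeed, a nonnegative continuous function is approximated from below, uniformly on a given compact set, by a finite sum of such products: take a fine product partition of unity, and weight each member by the minimum of the function on its support. Apply this repeatedly to the remainder, along an exhaustion by compact sets.

Put $H^{(l)}=\int\alpha_l(r)\Prob_{r,f_l\,dz}\,dr$ and $\rho^{(l)}=\langle\gamma^*,\chi(\cdot-4),H^{(l)}\rangle$. The stated identity is then $P^\Delta=\int_0^1P^rP^{\Delta-r}\,dr$. By Proposition~\ref{t:pinned}~(iii), $H^{(l)}\ge cH^*$ after time $4$. With \eqref{e:reserve}, this shows that $\rho^{(l)}$ is a target.
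\end{proof}

We now decompose targets into feet of ladders, recursively, by the following rules.
\begin{itemize}
\item[(R1)] Each $\rho^{(l)}$ is exhausted. Enumerate all the feet so obtained.
\item[(R2)] The root is exhausted, except that before the $n$th round we subtract a positive multiple of the $n$th foot from (R1). Every foot is $O(H^*)$, so a small enough multiple leaves a target.
\item[(R3)] From the top target $\rho$ of an ordinary ladder we subtract the foot of a return ladder, chosen to be at most $\frac12\rho$. The rest is exhausted.
\item[(R4)] From the top target of a return ladder we subtract $\frac q4k^{44}$, which is at most half of it. This multiple of the root is decomposed as in (R2), and the rest is exhausted.
\item[(R5)] Every other target $\rho_n$ of every ladder is exhausted.
\end{itemize}
Countably many ladders are created in this way. Let $\hid$ index all their rungs, and from now on let $k^i$, $i\in\hid$, denote the $i$th rung normalized to have mass one. Define probability measures $\gamma_i$ and $\nu_i=\Lambda(i,\cdot)$ by
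\[
k^i_{0,\Delta}=\gamma_i\otimes\nu_i.
\]
The decomposition of a target $\rho$ reads $\rho/|\rho|=\sum_ja_\rho(j)k^j$, where $a_\rho$ is a probability distribution on the feet.

The chain moves as follows. It leaves the rung $e_n$ at the rate $q$ of its ladder. With probability $|e_{n+1}|/|e_n|$ it moves to $e_{n+1}$, and otherwise it moves to a foot drawn from $a_{\rho_n}$. Taking masses in \eqref{e:ladder} gives $|\rho_n|=q(|e_n|-|e_{n+1}|)$. So if $(q_{ij})$ is the rate matrix, \eqref{e:ladder} becomes
\begin{equation}
\clA k^i=\sum_jq_{ij}k^j,\qquad i\in\hid,
\label{e:gen}
\end{equation}
at horizon $\Delta$. Finally, put $S(x,\cdot)=\sum_lc_l(x)|\rho^{(l)}|\,a_{\rho^{(l)}}$. By Lemma~\ref{t:seeds}, this is a probability kernel and $S\Lambda=P^\Delta$.

\begin{proposition}
\label{t:exact}
These rates define an irreducible, non-explosive chain. It satisfies \eqref{e:factor}, and with the emission laws $\gamma_i$ it forms an HMM that is exact at resolution $\Delta$.
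\end{proposition}

\begin{proof}
Each time the chain leaves a ladder, it enters the foot of an ordinary ladder with conditional probability at least $1/2$. By \eqref{e:mass}, it then reaches the last rung with probability $|e_N|/|e_0|\ge4/5$. In that case it spends on the ladder the sum of $N+1$ independent exponential times with mean $20/N$, which exceeds $10$ with probability at least $1/2$. By the conditional Borel-Cantelli lemma this happens infinitely often, so there is no explosion.

By (R3) and (R4), every state leads to every foot in the decomposition of the root. By (R2) these include the feet from (R1), and all other states descend from them. So the chain is irreducible.

For a Borel set $A\subset\state\times\state$, put $F_i(t)=k^i_{t,t+\Delta}(A)$. By \eqref{e:gen}, $F$ is a bounded solution of the backward equation $F_i'=\sum_jq_{ij}F_j$. Iterating the integral form of this equation $n$ times shows that $F_i(t)$ differs from $\sum_jQ^t(i,j)F_j(0)$ by at most the probability of $n$ or more jumps in $[0,t]$. This tends to zero, so
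\begin{equation}
k^i_{t,t+\Delta}=\sum_jQ^t(i,j)\,\gamma_j\otimes\nu_j,\qquad t\ge0.
\label{e:key}
\end{equation}
By (F1) and (F2), the second marginal of the left side is $\nu_iP^t$. Thus $Q^t\Lambda=\Lambda P^t$, and \eqref{e:factor} follows from $S\Lambda=P^\Delta$.

For $t\ge\Delta$, (F3) shows that the left side of \eqref{e:key} is $(\nu_iP^{t-\Delta})(dy)\,P^\Delta(y,dx)$. Equivalently, for bounded measurable $f$ and $h$,
\begin{equation}
Q^t(\Gamma f\cdot\Lambda h)=\Lambda P^{t-\Delta}(f\cdot P^\Delta h),\qquad t\ge\Delta.
\label{e:algebra}
\end{equation}
Given times as in \eqref{e:exact} and bounded functions $f_1,\dots,f_n$, define $h_{n+1}=1$ and
\[
h_l=P^{t_l-t_{l-1}-\Delta}(f_l\cdot P^\Delta h_{l+1}),\qquad l=n,\dots,1.
\]
By \eqref{e:algebra}, $\Lambda h_l=Q^{t_l-t_{l-1}}(\Gamma f_l\cdot\Lambda h_{l+1})$. Therefore
\begin{equation}
\Expect_i\prod_{l=1}^nf_l(\Upsilon(t_l))=\Lambda h_1(i),\qquad
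\Expect_x\prod_{l=1}^nf_l(\Phi(t_l))=P^\Delta h_1(x).
\label{e:laws}
\end{equation}
Since $S\Lambda=P^\Delta$, this proves \eqref{e:exact}.
\end{proof}

\subsection{Ergodicity}
\label{s:erg}

Fix a foot $o$ in the decomposition of the root.

\begin{lemma}
\label{t:small}
Let $w\colon\state\to[0,\infty]$ be measurable, with precompact sublevel sets, and suppose that $P^tw\le e^{bt}w$ for some $b\ge0$ and all $t\ge0$. For each $R<\infty$ there are an integer $T$ and $c>0$ such that $Q^T(i,o)\ge c$ whenever $\nu_i(w)\le R$.
\end{lemma}

\begin{proof}
No constant below depends on $i$. Let $\tau$ be the time at which the chain leaves its initial ladder, and let $\rho$ be the target from which the next foot is drawn, normalized to have mass one. Then $\Expect_i\tau\le88$.

By \eqref{e:factor}, $e^{-bt}\nu_{I(t)}(w)$ is a nonnegative supermartingale. Given $(\tau,\rho)$, the mean of $\nu_{I(\tau)}(w)$ is $\rho_{60}(w)$. Optional stopping therefore gives $\Expect_i[e^{-b\tau}\rho_{60}(w)]\le R$. By Markov's inequality there is a compact set $L$, depending only on $w,b,R$, such that with probability at least $1/2$,
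\[
\tau\le352\quad\text{and}\quad\rho_{60}(L)\ge\tfrac9{10}.
\]

Fix such a $\rho$, and consider the ordinary ladders created in its decomposition. Their feet have total mass at least $1/2$. Let $k$ range over the initial forecasts of their tracks. Then $\sum k\le\rho$, and $\sum|k|\ge2/5$ by \eqref{e:mass}. Hence $\sum k_{60}(L)\ge3/10$.

The chain enters a given one of these ladders and reaches its last rung with probability $|e_N|$. The normalized top target satisfies
\[
\rho'=\frac{\rho_N}{q|e_N|}\ge\frac{\theta_{20}k}{2|e_N|},\qquad\text{so that}\qquad\rho'_{40}(g)\ge\frac{k_{60}(g)}{2|e_N|}.
\]
By (R3), (R4) and Proposition~\ref{t:return}, the chain then climbs the return ladder and passes through the root with probability $\frac14c_1\rho'_{40}(g)|E^*|$. From there it enters $o$ with a fixed positive probability. Summing over the ladders, it reaches $o$ along such a route with probability at least
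\[
c\sum k_{60}(g)\ge\tfrac3{10}\,c\,\min_Lg>0.
\]
Given the route, the mean time spent on the two ladders is at most $128$. So $o$ is visited before time $T=608$ with probability bounded below. The chain then stays at $o$ for a time $T$ with a fixed positive probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ergodic}]
(i) Let $\{O_n\}$ be precompact open sets increasing to $\state$, with every compact set contained in one of them. Let $\tau_n$ be the first time that $\bfPhi$ is outside $O_n$. By (A1), after passing to a subsequence we have $\Expect_\pi e^{-\tau_n}\le2^{-n}$. The function
\[
w(x)=\sum_{n\ge1}\Expect_xe^{-\tau_n}
\]
satisfies $P^tw\le e^tw$ and $\pi(w)\le1$, and $w\ge n$ outside $O_n$.

Start the chain from $\pi S$. By \eqref{e:factor}, $\Expect\,\nu_{I(t)}(w)=\pi(w)\le1$ for all $t$. Lemma~\ref{t:small} with $R=2$ gives $\Prob\{I(t+T)=o\}\ge c/2$ for all $t$. An irreducible chain with this property is positive recurrent.

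By \eqref{e:factor}, $\varpi\Lambda$ is invariant for $\{P^t\}$. The invariant probability measure is unique, since all the measures $P^t(x,\cdot)$ are equivalent by Lemma~\ref{t:pos}. Thus $\varpi\Lambda=\pi=\pi P^\Delta$. Now \eqref{e:laws} gives \eqref{e:exact} for the stationary processes when $t_1\ge\Delta$, and stationarity removes this restriction.

(ii) The drift condition gives $P^tv\le e^{-ct}v+b/c$ and $P^tv\le e^{bt}v$, and it implies that $\pi$ exists with $\pi(v)<\infty$; see \cite{DMT}. Since $\varpi(\bar v)=\pi(v)$, the function $\bar v$ is finite. By \eqref{e:factor},
\[
Q^1\bar v\le e^{-c}\bar v+b/c.
\]
The kernel $Q^1$ is irreducible and aperiodic, and the sublevel sets of $\bar v$ are small by Lemma~\ref{t:small}. These conditions imply $\bar v$-uniform ergodicity along the integers \cite[Theorem~16.0.1]{MT}. The bound $Q^t\bar v\le e^{bt}\bar v$ extends it to all times.
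\end{proof}

\appendix
\begin{center}
\LARGE\bf Appendix
\end{center}

\section{Proof of Proposition~\ref{t:pinned}}
\label{a:pinned}

Let $\{\tau_n:n\in\mathbb Z\}$ be a stationary renewal process whose gaps have the uniform density $\varphi$ on $[1,2]$, and let $m_K$ be the uniform law on $K$. Given the renewal times, define the weights
\[
w_n(\omega)=\frac{\IND_K(\omega(\tau_n))}{\vol(K)\,p\bigl(\tau_n-\tau_{n-1},\omega(\tau_{n-1}),\omega(\tau_n)\bigr)}.
\]
Let $W_l$ be the probability measure on paths that agrees after time $\tau_n$ with $w_{n+1}\cdots w_l\cdot\Prob_{\tau_n,m_K}$, for every $n\le l$. These prescriptions are consistent, because the weight $w_n$ makes $\omega(\tau_n)$ uniform on $K$ and independent of the path up to $\tau_{n-1}$. Thus, under $W_l$, the positions at the times $\tau_n$, $n\le l$, are independent and uniform. They are joined by diffusion bridges, and the path is free after $\tau_l$.

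Choose $\lambda\ge0$ so that $e^{-\lambda}\le\vol(K)\,p$ on $[1,2]\times K\times K$. Let $\tau(\xi)=\tau_{l(\xi)}$ be the first renewal time after $\xi$, and average over the renewal process:
\[
G^\xi=\Expect\bigl[e^{-\lambda\tau(\xi)}W_{l(\xi)}\bigr].
\]
This measure is free after $\xi+2$, and its one-time marginals are absolutely continuous with respect to $\psi$.

\medskip
(i) We have $W_{l+1}=w_{l+1}W_l\le e^\lambda W_l$, and the gaps are at least $1$. So $e^{-\lambda\tau_l}W_l$ decreases in $l$. The shift identity follows from the stationarity of the renewal process.

\medskip
(ii) Let $\tau^-\le t<\tau^+$ be the renewal times around $t$. Since $\tau^+\le t+2<\xi$, the position $\omega(t)$ is independent of the path after $\tau(\xi)$, given the renewal times. Its conditional law $b$ has density
\[
\frac1{\vol(K)^2}\int_K\int_K\frac{p(t-\tau^-,z,y)\,p(\tau^+-t,y,z')}{p(\tau^+-\tau^-,z,z')}\,dz\,dz'.
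\]
Put $\gamma^*=\Expect b$, which does not depend on $t$. The mean number of renewals within $1/4$ of $t$ is $1/3$, so with probability at least $2/3$ there is none. On that event the density above is bounded below on each compact subset of $\state_+$. Hence every tame measure is $O(\gamma^*)$.

We also have
\[
G^\xi_{t,s}=\Expect\bigl[b\otimes e^{-\lambda\tau(\xi)}m_KP^{s-\tau(\xi)}\bigr].
\]
Let $U=\sum_{n\ge1}\varphi^{*n}$ be the renewal density. Since $\varphi^{*n}$ is continuous for $n\ge2$ and positive on $(n,2n)$, the function $U$ lies between two positive constants on $[3,60]$. Given $(\tau^-,\tau^+)$, the density of $\tau(\xi)$ at a point $r>\xi$ is
\[
\int_{\xi-2}^\xi U(r'-\tau^+)\,\varphi(r-r')\,dr',
\]
and here $3\le r'-\tau^+\le60$. So the conditional law of $\tau(\xi)$ is within fixed factors of its unconditional law. Since $b$ is a function of $(\tau^-,\tau^+)$, the two-sided bound follows.

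\medskip
(iii) By (i) it suffices to take $\xi=r+1$. Then $\tau(\xi)-r\in[1,3]$, so that $g(z)m_K\le P^{\tau(\xi)-r}(z,\cdot)/\vol(K)$. The path is free after $\tau(\xi)$, and $e^{-\lambda\tau(\xi)}\le1$. The claim follows with $C=1/\vol(K)$.

\medskip
(iv) Restrict again to the event that there is no renewal within $1/4$ of $t$. Consider the times $t$ and $s$, together with the renewal times from the last negative one up to $\tau(\xi)\le33$. There are at most $40$ of them, and they are pairwise at least $\min(h,1/4)$ apart. The joint density of the corresponding positions under $W_{l(\xi)}$ is a product of values of $p$, the weights $w_n$, and $1/\vol(K)$. It is bounded below when the positions at renewal times lie in $K$, and those at $t$ and $s$ lie in the supports of $m$ and $m'$. Integrate out the former, and use $e^{-\lambda\tau(\xi)}\ge e^{-33\lambda}$.
\qed

\section{Proof of Proposition~\ref{t:return}}
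\label{a:return}

Let $Z,Z'$ be independent with distribution function $\chi$. For $u\ge0$, put $\xi_u=\max(30+Z,\,53-u+Z')$ and
\[
H^u=e^{-\lambda u}\,\Expect G^{\xi_u}=e^{-\lambda u}\int\frac{d}{d\xi}\bigl[\chi(\xi-30)\chi(\xi+u-53)\bigr]G^\xi\,d\xi.
\]
These path measures are free after $56$, and they are smooth under shifts. By Proposition~\ref{t:pinned}~(i),
\begin{equation}
\theta_rH^u\ge H^{u+r}\quad(r\ge0),\qquad H^u\le H^*,\qquad H^{44}=e^{-44\lambda}H^*.
\label{e:Hu}
\end{equation}
Since $G^\xi$ is decreasing, integration by parts shows that $f\mapsto\int\frac d{d\xi}[\chi(\xi-30)f(\xi)]G^\xi\,d\xi$ preserves positivity, for smooth $f$ that are eventually constant. As $|\chi^{(n)}(x)|\le C\chi(x+1)$, it follows that $\partial_u^nH^u=O(H^{u+1})$ for $n\le2$. Also $\xi_{u+1}\ge52-u$, so Proposition~\ref{t:pinned}~(ii) gives
\begin{equation}
\gamma^*\otimes H^{u+1}_s\le CH^{u+1}_{t,s}\le CH^*_{t,s},\qquad t\le45-u,\quad s\ge56.
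\label{e:Hmix}
\end{equation}

Put $\kappa=\rho_{40}(g)$. In what follows, $C_1$ denotes constants that do not depend on $\rho$. Apply Proposition~\ref{t:pinned}~(iii) with $r=40$ and integrate against $\rho_{40}$. Together with part (ii) of that proposition, this gives
\begin{equation}
\kappa H^0_{t,s}\le C_1\rho_{t,s}\quad(t\ge43),\qquad
\kappa\,\gamma^*\otimes H^0_{56}\le C_1\rho_{t,56}\quad(43\le t\le45).
\label{e:late}
\end{equation}
Part (iii) also gives $H^0_{56}\le C_1P^{56-s}(z,\cdot)$ for $z\in K$ and $s\in[44,45]$. Moreover, $\rho_{44}(K)\ge\kappa\vol(K)$. So Lemma~\ref{t:decouple}, applied with $s_*=44$ and the single set $K$, provides an emission curve $\gamma'$ with
\begin{equation}
\kappa\,\gamma'_t\otimes H^0_{56}\le C_1\rho_{t,56},\qquad t\le44.
\label{e:early}
\end{equation}

Define
\[
\gamma_t=(1-\beta(t))\gamma'_t+\beta(t)\gamma^*,\qquad\beta(t)=\varepsilon+(1-\varepsilon)\chi(t-43).
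\]
For $t\le43$ we have $\gamma^*\otimes H^0_{56}\le CH^0_{t,56}\le CH^*_{t,56}=O(\rho_{t,56})$. So we can choose $\varepsilon\in(0,1)$, depending on $\rho$, such that $\varepsilon\kappa\,\gamma^*\otimes H^0_{56}\le\rho_{t,56}$ in this range. With \eqref{e:late} and \eqref{e:early}, this yields
\[
\kappa\,\langle\gamma,\chi(\cdot-44),H^0\rangle\le C_1\rho
\]
at horizon $56$. With this last value of $C_1$, set
\[
k^u=\frac\kappa{4C_1}\bigl\langle\gamma_{\cdot+u},\,\chi(\cdot+u-44),\,H^u\bigr\rangle.
\]
Then $k^0\le\rho/4$. By \eqref{e:Hu}, $\theta_rk^u\ge k^{u+r}$, which gives (T1). Condition (T2) follows from $\partial_u^nH^u=O(H^{u+1})$, \eqref{e:Hu} and \eqref{e:Hmix}. Condition (T3) holds for $u\le44$ because $\chi(u-44)=0$ and $\beta\ge\varepsilon$. Finally, $\gamma_t=\gamma^*$ for $t\ge44$, so $k^{44}=c_1\kappa E^*$ with $c_1=e^{-44\lambda}/(4C_1)$.
\qed

\section{Proof of Corollary~\ref{t:finite}}

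Take the stationary model of Theorem~\ref{t:ergodic}. For a finite set $F\ni o$, let $\bfI_F$ be the chain on $F$ in which every jump out of $F$ is redirected to $o$. Its invariant law $\varpi_F$ is proportional to the mean occupation measure of $\bfI$ during a cycle from $o$, stopped on leaving $F$. By monotone convergence, $\varpi_F\to\varpi$ in total variation as $F\uparrow\hid$.

Let $d(i)$ be the total variation distance between $Q^{T_0}(i,\cdot)$ and $\varpi$, and choose $T_0$ with $\varpi(d)\le\varepsilon$. Put $T=T_0/\varepsilon$, where we may assume $\varepsilon<1$. Let $x(i)$ be the probability that $\bfI$, started at $i$, is outside $F$ at some time in $[0,T]$. Choose $F$ so that $\varpi(x)\le\varepsilon$ and $\varpi_F$ is within $\varepsilon$ of $\varpi$.

Couple the two stationary chains on successive blocks of length $T$. Given their states $i,i'$ at the start of a block, use a maximal coupling of their paths over the part of the block after $T_0$. It fails with probability at most $d(i)+d(i')+x(i')$. As $i\sim\varpi$ and $i'\sim\varpi_F$, the mean of this bound is at most $5\varepsilon$. Giving the blocks an independent uniform offset, we obtain $\Prob\{I(t)\ne I_F(t)\}\le6\varepsilon$ for every $t$.

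Give both chains the emission laws $\gamma_i$, and use the same observation whenever their states agree. The observations of $\bfI$ at the times $\{t_n\}$ have exactly the law of the diffusion. Replacing $\varepsilon$ by $\varepsilon/6$ completes the proof.
\qed

\begin{thebibliography}{99}

\bibitem{ALV}
A.~Anagnostakis, A.~Lejay, and D.~Villemonais.
General diffusion processes as the limit of time-space Markov chains.
arXiv:2206.03713, 2022.

\bibitem{CG}
M.~Chaleyat-Maurel and V.~Genon-Catalot.
Computable infinite-dimensional filters with applications to discretized diffusion processes.
{\em Stochastic Process. Appl.}, 116:1447--1467, 2006.

\bibitem{DMT}
D.~Down, S.P. Meyn, and R.L. Tweedie.
Exponential and uniform ergodicity of Markov processes.
{\em Ann. Probab.}, 23:1671--1691, 1995.

\bibitem{EG}
S.N. Ethier and R.C. Griffiths.
The transition function of a Fleming-Viot process.
{\em Ann. Probab.}, 21:1571--1590, 1993.

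\bibitem{FLP}
D.~Filipovi\'c, M.~Larsson, and S.~Pulido.
Markov cubature rules for polynomial processes.
{\em Stochastic Process. Appl.}, 130:1947--1971, 2020.

\bibitem{FGS}
L.~Finesso, A.~Grassi, and P.~Spreij.
Approximation of stationary processes by hidden Markov models.
{\em Math. Control Signals Systems}, 22:1--22, 2010.

\bibitem{Hel}
A.~Heller.
On stochastic processes derived from Markov chains.
{\em Ann. Math. Statist.}, 36:1286--1291, 1965.

\bibitem{KM}
I.~Kontoyiannis and S.P. Meyn.
Approximating a diffusion by a finite-state hidden Markov model.
{\em Stochastic Process. Appl.}, 127:2482--2507, 2017. arXiv:0906.0259.

\bibitem{KD}
H.J. Kushner and P.~Dupuis.
{\em Numerical Methods for Stochastic Control Problems in Continuous Time}.
Springer, New York, 2nd edition, 2001.

\bibitem{MT}
S.P. Meyn and R.L. Tweedie.
{\em Markov Chains and Stochastic Stability}.
Cambridge University Press, 2nd edition, 2009.

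\bibitem{MP1}
L.~Miclo and P.~Patie.
On a gateway between continuous and discrete Bessel and Laguerre processes.
{\em Ann. H. Lebesgue}, 2:59--98, 2019.

\bibitem{MP3}
L.~Miclo and P.~Patie.
On intertwining relations between Ehrenfest, Yule and Ornstein-Uhlenbeck processes.
arXiv:1904.10693, 2019.

\bibitem{MP2}
L.~Miclo and P.~Patie.
On interweaving relations.
{\em J. Funct. Anal.}, 280:108816, 2021.

\bibitem{Nor}
J.R. Norris.
{\em Markov Chains}.
Cambridge University Press, 1997.

\bibitem{Num}
E.~Nummelin.
{\em General Irreducible Markov Chains and Nonnegative Operators}.
Cambridge University Press, 1984.

\bibitem{OC}
C.A. O'Cinneide.
Characterization of phase-type distributions.
{\em Stochastic Models}, 6:1--57, 1990.

\bibitem{PR}
O.~Papaspiliopoulos and M.~Ruggiero.
Optimal filtering and the dual process.
{\em Bernoulli}, 20:1999--2019, 2014.

\bibitem{RP}
L.C.G. Rogers and J.W. Pitman.
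Markov functions.
{\em Ann. Probab.}, 9:573--582, 1981.

\bibitem{SV}
D.W. Stroock and S.R.S. Varadhan.
On the support of diffusion processes with applications to the strong maximum principle.
In {\em Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, volume~III. University of California Press, 1972.

\end{thebibliography}

\end{document}
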